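# The linear MRD conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear MRD conjecture predicts that $\mathbb F_{q^m}$-linear maximum rank distance codes of length $n>m$ exist whenever the obvious divisibility condition holds. We disprove it in every characteristic. If $m$ is a large multiple of 4, $k$ is any prime with $m/2<k<m$, and $q$ is large, then there is no linear MRD code of length $2k$ and dimension $k$. Equivalently, maximum $h$-scattered subspaces do not always exist. We also prove that the conjecture holds for every $q$ when $n\ge 2(d-1)^3m$, where $d$ is the minimum distance. For fixed $d$, the best previous threshold was quadratic in $m$.

## 1. Introduction

The *rank* of a vector in $\mathbb F_{q^m}^n$ is the dimension of the $\mathbb F_q$-span of its entries. An $[n,k,d]_{q^m/q}$ code is a $k$-dimensional $\mathbb F_{q^m}$-subspace whose least nonzero rank is $d$. For $n\ge m$ the Singleton bound reads
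$$mk\le n(m-d+1).$$
A code attaining it is a *linear MRD code*. For $2\le d\le m\le n$, call $(m,n,d)$ *admissible* if $m\mid n(d-1)$. This condition is necessary for equality.

For $n\le m$, linear MRD codes always exist [Del, Gab], and the MacWilliams identity gives their weight distribution [Del, GY]. For $n>m$, the *linear MRD conjecture* [NZ, Conjecture 4.2(2)] predicts that they exist for all admissible parameters. The linear programming bound from the MacWilliams identities cannot refute this, because $\mathbb F_q$-linear codes of the required size always exist [Del].

The question also has a geometric form. An $\mathbb F_q$-subspace spanning $\mathbb F_{q^m}^k$ is *$h$-scattered* if it meets every $h$-dimensional $\mathbb F_{q^m}$-subspace in $\mathbb F_q$-dimension at most $h$. For $1\le h\le m-2$ and $k>h$, its dimension is at most $km/(h+1)$ [CMPZ2], and it is *maximum* when equality holds. Maximum $h$-scattered subspaces are exactly the $\mathbb F_q$-column spans of parity-check matrices of linear MRD codes with $d=h+2$ and $n\geq m$ (see [GN, Proposition 2.3]).

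**Previous results.** The conjecture was known in these cases:

- $m\mid n$, by direct sums [CMPZ2];
- $d=3$ and $d=m-1$, through a series of papers ending with [CMPZ1], together with duality;
- $(m,d)=(6,4)$, by Bartoli, Ghiandoni, Giannoni, Marino and Neri [BGGMN];
- $n\ge \frac{m}{\gcd(m,d-1)}\big((m-d)(d-2)+1\big)$, by Giannoni and Neri [GN].

To my knowledge, no admissible parameter set was known to fail.

**Theorem A.** *There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$ be divisible by 4, and let $k$ be a prime with $m/2<k<m$. Then for every prime power $q\ge q_0(m)$ there is no $[2k,k,m/2+1]_{q^m/q}$ code. Equivalently, $\mathbb F_{q^m}^k$ has no maximum $(m/2-1)$-scattered subspace.*

These parameters are admissible, so the conjecture fails for every large extension degree divisible by 4. Taking $m=2k-2$ also answers negatively, for large primes $k$ and large $q$, the existence problem for optimal near-MRD codes stated in [LTX, Section 5].

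**Theorem B.** *Let $(m,n,d)$ be admissible with $n\ge 2m\cdot\min(d-1,\,m-d+1)^3$. Then a linear MRD code with these parameters exists for every $q$. In particular, $\mathbb F_{q^m}^k$ has a maximum $h$-scattered subspace whenever $1\le h\le m-2$, $(h+1)\mid km$ and $k\ge 2(h+1)^4$.*

Thus for each $h$ only finitely many dimensions $k$ can be exceptional, uniformly in $m$ and $q$. The threshold in [GN] grows with $m$, although it is smaller than ours when $d$ is near $m/2$.

**Outline of Theorem A.** An MRD code gives a determinantal hypersurface with no rational point on a Grassmannian. Section 3 shows that it splits into $k$ explicit conjugate components. The idea of combining primality with the Lang–Weil bound comes from Menichetti's work on semifields [Men]. Section 4 shows that the parameters of these components are in general position. Section 5 uses this to find a Frobenius-stable irreducible component of their intersection, which must have a rational point.

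## 2. Tools

Write $F=\mathbb F_q$, $L=\mathbb F_{q^m}$, $\Omega=\overline F$ and $\sigma(x)=x^q$. Varieties are taken over $\Omega$. We use five standard facts.

**(T1) Lang's theorem.** Every $A\in GL_N(\Omega)$ has the form $B^{-1}\sigma^\pi(B)$, for any given $\pi\geq1$. Equivalently, a bijective $\sigma^\pi$-semilinear map $\varphi$ of a finite-dimensional $\Omega$-space has a basis of fixed vectors.

**(T2) Lang–Weil [LW].** With $\varphi$ as in (T1), let $V$ be a $\varphi$-stable irreducible subvariety and $U\subseteq V$ a dense constructible set. If $q$ is large in terms of the complexity of $U$, then $U$ contains a fixed point of $\varphi$.

Here *complexity* means a bound on the ambient dimension and on the number and degrees of the defining equations and inequations. Closures, components, and images under maps of bounded degree preserve bounded complexity, uniformly in the field [Hei]. In every application below, the complexity is bounded in terms of $m$.

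**(T3) Bézout's inequality [Hei].** Intersect an affine variety of degree $\Delta$ and dimension at most $N$ with any number of quadrics. The degrees of the resulting components sum to at most $2^N\Delta$. Linear projection does not increase degree.

**(T4)** A hypersurface $Z$ over $F$ of Plücker degree $0<\delta<m$ in $\mathrm{Gr}(g,m)$ has an $F$-point.

Indeed, the Grassmannian is arithmetically Cohen–Macaulay [Hoc] with canonical bundle $\mathcal O(-m)$. Hence $\mathcal O(-\delta)$ has no cohomology and $\mathcal O$ has no higher cohomology. So $H^0(\mathcal O_Z)=F$ and $H^{>0}(\mathcal O_Z)=0$. Fulton's trace formula [Ful] gives $|Z(F)|\equiv1$ modulo the characteristic.

**(T5)** Any nine multilinear $SL_4$-invariants of eight vectors in $\Omega^4$ have a common zero that is a union of two bases.

Indeed, the GIT quotient $(\mathbb P^3)^8/\!/SL_4$ is projective of dimension 9, so the invariants vanish at a semistable configuration. Semistability means that each vector subspace of dimension $a$ contains at most $2a$ of the eight vectors [Dol, Chapter 11]. Such a configuration splits into two bases by Edmonds' theorem [Edm].

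We also use Moore's criterion: $w_1,\dots,w_r\in L$ are $F$-independent if and only if the matrix $(\sigma^i w_a)_{0\le i<r,\,1\le a\le r}$ is invertible.

**Lemma 1.** *Let $1\le r<m$, $mk=rn$ and $H\in L^{k\times n}$. Then $\ker H$ is an $[n,n-k,r+1]$ code if and only if $H:W^n\to L^k$ is bijective for every $r$-dimensional $F$-subspace $W\subset L$.*

*Proof.* The two spaces have equal size. The maps are all injective exactly when $\ker H$ has no nonzero vector of rank at most $r$. In that case $H$ is onto, and the Singleton bound forces $d=r+1$. ∎

## 3. Factoring the determinant

In Sections 3–5, let $m=2g$ with $g$ even, and let $k$ be a prime with $g<k<2g$. Take $m$ large, and then $q$ large in terms of $m$. Suppose for a contradiction that a $[2k,k,g+1]$ code exists, with parity-check matrix $H$. Note that $\gcd(k,m)=1$.

Let $\mathbb A$ be the space of tuples $w=(w_i)_{i\in\mathbb Z/m}$ of row vectors in $\Omega^g$. Let $\mathbb A^\circ$ be the open set where they span $\Omega^g$. Define $(\varphi w)_{i+1}=\sigma(w_i)$, and call the fixed points of $\varphi$ in $\mathbb A^\circ$ *rational*. These are the tuples $w_i=\sigma^i(w_0)$ in which the entries of $w_0$ form a basis of a $g$-dimensional subspace $W\subset L$. On polynomials, $\varphi$ acts by applying $\sigma$ to the coefficients and shifting the variables.

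Let $D(w)$ be the determinant of the square matrix with block rows $w_i\otimes\sigma^i(H)$. At a rational point this matrix is the scalar extension of $H:W^{2k}\to L^k$. By Lemma 1,

$$D\text{ vanishes at no rational point.}\tag{1}$$

**Proposition 2.** *Up to a scalar, $D$ is a product of $k$ distinct irreducible polynomials, cyclically permuted by $\varphi$ up to scalars. Each factor $Q$ is linear in every $w_i$ and satisfies $Q(wA)=\det(A)^2Q(w)$ for $A\in GL_g$.*

*Proof.* The connected group $GL_g\times(\Omega^*)^m$ acts on $D$ by a character, and hence on each irreducible factor $Q$ by a character. So $Q(wA)=\det(A)^\delta Q(w)$ for some $\delta\ge1$, and $Q$ is homogeneous of some degree $\alpha_i$ in $w_i$.

Since $\varphi D=\pm D$, the map $\varphi$ permutes the factors up to scalars. Let the orbit of $Q$ have length $\nu$. The product over this orbit defines a hypersurface over $F$, of Plücker degree $\nu\delta$, in the Grassmannian of $g$-subspaces of $L$. By (1) and (T4), $\nu\delta\ge m$. But $D$ has Plücker degree $2k<2m$. So there is just one orbit, it has multiplicity one, and $\nu\delta=2k$.

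We have $\alpha_{i+\nu}=\alpha_i$ and $\gcd(\nu,m)\mid 2$. Thus $\alpha_i$ depends only on the parity of $i$.

As $g$ is even, we can take a rational $w$ for which $W$ is an $\mathbb F_{q^2}$-subspace. The maps $\sigma^i|_W$ are $\mathbb F_{q^2}$-linear for even $i$ and conjugate-linear for odd $i$. So the even $w_i$ and the odd $w_i$ span complementary spaces of dimension $g/2$. Scaling the first space by $z$ multiplies $Q(w)\ne0$ both by $z^{\delta g/2}$ and by $z^{\alpha_0g}$. Hence $\alpha_0=\delta/2$, and likewise $\alpha_1=\delta/2$.

Therefore $\nu\alpha_0=k$. If $\nu=1$, then $Q=0$ is a $\varphi$-stable irreducible hypersurface. It meets $\mathbb A^\circ$, whose complement has codimension $g+1$, so (T2) contradicts (1). Since $k$ is prime, $\nu=k$, $\alpha_i=1$ and $\delta=2$. ∎

**Proposition 3.** *There are elements $\theta_{ij}\in\Omega$, for $i\in\mathbb Z/m$ and $j\in\mathbb Z/k$, such that:*

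1. *$\sigma(\theta_{ij})=\theta_{i+1,j+1}$;*
2. *for each $j$, the $m$ elements $\theta_{ij}$ are distinct;*
3. *the factors of $D$ are $Q_j=\det M_j$, where $M_j(w)$ is the $m\times m$ matrix with rows $w_i\otimes(1,\theta_{ij})$.*

The proof uses the relations among invariants of points on a line studied by Howard, Millson, Snowden and Vakil [HMSV]. We argue directly, so as to cover all characteristics.

*Proof.* Fix a factor $Q$. For a perfect matching $\mu=(a_1b_1|\cdots|a_gb_g)$ of $\mathbb Z/m$, define $w^\mu$ by $w_{a_l}=w_{b_l}=e_l$. Put
$$[\mu]=\operatorname{sgn}(a_1,b_1,\dots,a_g,b_g)\,Q(w^\mu).$$
By multilinearity and the action of diagonal matrices, these numbers determine $Q$. They are unchanged by reordering the pairs, and they change sign when a pair is reversed. We omit pairs common to all terms of a formula.

Set $w_a=e_1$ and $w_b=w_c=w_d=ze_1+e_2$, and match the other indices. By $SL_g$-invariance, the value of $Q$ is independent of $z$. The coefficient of $z$ gives
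$$[ab|cd]-[ac|bd]+[ad|bc]=0.\tag{2}$$

*Step 1: every $[\mu]$ is nonzero.* Up to sign, $D(w^\mu)$ is the product of the determinants $\det\binom{\sigma^aH}{\sigma^bH}$ over the pairs $ab$ of $\mu$. Suppose one of them is zero. Then $D$, and hence one of its factors, vanishes on the linear space $w_a=w_b$.

Since $\varphi^m$ permutes the factors transitively, all of them vanish there. Applying powers of $\varphi$, they all vanish on $w_{a+i}=w_{b+i}$ for every $i$. So $Q$ is alternating in the variables indexed by the subgroup generated by $\pi=\gcd(b-a,m)\le g$.

Choose $W$ inside the kernel of the trace $L\to\mathbb F_{q^\pi}$, which has dimension $m-\pi\ge g$. The variables just named then sum to zero. So $Q(w)=0$, contradicting (1).

*Step 2: cross-ratios.* Restrict $w_a,w_b,w_c,w_d$ to $\langle e_1,e_2\rangle$ and the other vectors to $\langle e_3,\dots,e_g\rangle$. Then $D$ becomes a nonzero product of two polynomials in disjoint sets of variables. By unique factorization, so does $Q$. Hence
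$$\gamma(a,b;c,d)=[ac|bd]\big/[ad|bc]$$
does not depend on the omitted pairs. It is inverted by swapping $a,b$ or $c,d$, and (2) gives
$$\gamma(a,b;c,d)+\gamma(a,c;b,d)=1.\tag{3}$$
So $\gamma\ne0,1$, and its value on one ordering of a 4-set determines its values on the others.

Put $\kappa=\gamma(a,b;c,d)\,\gamma(a,b;d,e)\,\gamma(a,b;e,c)$. For any sixth index $f$,
$$\kappa=\frac{[ac|bd|fe]\,[ad|be|fc]\,[ae|bc|fd]}{[ad|bc|fe]\,[ae|bd|fc]\,[ac|be|fd]}.$$
The numerator runs over the even bijections $(a,b,f)\to(c,d,e)$ and the denominator over the odd ones. So the expression is inverted by a transposition within either triple, and preserved by exchanging the triples. It is independent of $f$, and hence of each of the six indices. As $m\ge7$, it is constant. It equals its own inverse, so $\kappa=\pm1$.

*Step 3: $\kappa=1$.* Suppose $\kappa=-1\ne1$. Put $x=\gamma(a,b;c,d)$ and $y=\gamma(a,b;c,e)$. The identities above give
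$$\gamma(a,d;b,c)=1-\frac1x,\qquad \gamma(a,d;c,e)=1+\frac{1-y}{1-x},\qquad \gamma(a,d;b,e)=1+\frac yx .$$
The product of the first two is minus the third, which gives $x+y=1$. This holds for all $d\ne e$, so every $\gamma$ equals $1/2$.

Any two matchings are connected by switches of two pairs. Hence $Q$ is proportional to a polynomial with coefficients in $F$. It is then fixed up to a scalar by $\varphi^m$, contradicting Proposition 2.

*Step 4.* Fix $a,b$. Since $\kappa=1$, we can write $\gamma(a,b;c,d)=\theta_d/\theta_c$ with distinct nonzero $\theta_c$. Put $\theta_a=\infty$ and $\theta_b=0$. Then $\gamma$ agrees with the cross-ratio of the $\theta_i$ on every 4-set containing $a,b$. By $\kappa=1$, agreement on two 4-subsets of a 5-set implies agreement on all five. So they agree on all 4-sets containing $a$, and then on all 4-sets.

After a Möbius transformation making all $\theta_i$ finite, the polynomial $\det(w_i\otimes(1,\theta_i))_i$ has brackets $\prod_l(\theta_{b_l}-\theta_{a_l})$. It has the same $\gamma$ as $Q$, so it is proportional to $Q$.

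Since $\varphi^k$ fixes $Q$ up to a scalar, the configurations $(\theta_{i+k})_i$ and $(\sigma^k\theta_i)_i$ are projectively equivalent. By (T1) we may change coordinates so that $\theta_{i+k}=\sigma^k\theta_i$. No $\theta_i$ is then $\infty$, because they are distinct. Put $\theta_{ij}=\sigma^j(\theta_{i-j})$. ∎

## 4. The parameters are in general position

Let $R=\Omega^{\mathbb Z/k}$, with coordinatewise multiplication, and define $(\psi x)_{j+1}=\sigma(x_j)$. Put $t_i=(\theta_{ij})_j\in R$, so that $\psi t_i=t_{i+1}$. Because $m$ generates $\mathbb Z/k$, every nonzero element fixed by $\psi^m$ is a unit.

**Lemma 4.** *Let $\Lambda\subseteq R$ be a $\psi$-stable subspace containing $x$ and $t_ix$ for some $i$ and some $x\ne0$. Then $\dim\Lambda>g/2$.*

*Proof.* We may assume $i=0$. The space of such $x$ is $\psi^m$-stable, so by (T1) we may assume $\psi^mx=x$. Take a basis $(b_l)$ of $\Lambda$ fixed by $\psi$. The coordinates of $x$ and $t_0x$ in this basis lie in $L$.

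If $2\dim\Lambda\le g$, these coordinates lie in a $g$-dimensional subspace $W$. Let $w$ be a corresponding rational point. There are linear forms $u_l,v_l$ over $F$ with $x=\sum u_l(w_0)b_l$ and $t_0x=\sum v_l(w_0)b_l$. Applying $\psi^i$ gives
$$\sum_l v_l(w_i)b_l=t_i\sum_l u_l(w_i)b_l\qquad\text{for all }i.$$
Take a coordinate $j$ with $x_j\ne0$. In that coordinate, these equations give a nonzero kernel vector of $M_j(w)$, contradicting (1). ∎

The next lemma has no stability hypothesis.

**Lemma 5.** *Let $\Lambda\subseteq R$ be a subspace of dimension at most 128. Then fewer than $m/100$ indices $i$ satisfy $t_i=y/x$ with $x,y\in\Lambda$ and $x$ a unit.*

*Proof.* Suppose not. For an irreducible closed $Y\subseteq R^2$, let $Y^\circ$ be the set of $(x,y)\in Y$ with $x$ a unit. Put
$$\rho(x,y)=y/x,\qquad V(Y)=\overline{\rho(Y^\circ)},\qquad S(Y)=\{i:t_i\in\rho(Y^\circ)\}.$$

*Step 1: for an absolute constant $C$, there is an irreducible $Y\subseteq\Lambda^2$ of degree at most $C$ with $S(Y)\ne\emptyset$ and $\psi^\pi V(Y)=V(Y)$ for some $1\le\pi\le C$.*

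Start with $Y=\Lambda^2$. Suppose $\deg Y\le\Delta$ and $|S(Y)|\ge\eta m$, and put $N=\lceil2/\eta\rceil$. The sizes of the sets $S(Y)+h$, for $0\le h\le N$, sum to at least $2m$. So two of them share at least $m/N^2$ elements. Thus for some $1\le\pi\le N$,
$$|S(Y)\cap S(\psi^\pi Y)|\ge m/N^2.$$

Let $Z\subseteq Y\times\psi^\pi Y$ be defined by $xy'=x'y$. By (T3), the degrees of its components sum to at most $\Delta'=2^{512}\Delta^2$. Each index $i$ in the intersection gives a point of $Z$ with $x,x'$ units and $y/x=t_i$. Some component $Z_0$ accounts for at least $m/(N^2\Delta')$ of these indices.

Let $Y_1$ be the closure of the projection of $Z_0$ to $Y$. Then $\deg Y_1\le\Delta'$ and $|S(Y_1)|\ge m/(N^2\Delta')$. If $Y_1=Y$, then $V(Y)\subseteq\psi^\pi V(Y)$, and equality holds by dimension. Otherwise replace $Y$ by $Y_1$ and repeat. The dimension drops each time, so there are at most 256 repetitions.

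*Step 2: constructing a small stable subspace.* For $z\in Y^\circ$ and $j\in\mathbb Z/k$, consider the linear equation
$$v(z)=\rho(z)_j\,u(z)\tag{4}$$
in a pair $(u,v)$ of linear forms on $\Lambda^2$. There are at most 512 unknowns. So for $(z_1,\dots,z_{512})$ in a dense open subset of $(Y^\circ)^{512}$, and for every $j$, the equations at the points $z_a$ imply the equations at all $z\in Y^\circ$.

The image of this open set is dense in $V(Y)^{512}$. By (T2) we can choose the $z_a$ so that every $P_a=\rho(z_a)$ is fixed by $\psi^\pi$. Let $\Lambda'$ be the span of the squarefree monomials in the $P_a$. It is $\psi^\pi$-stable and has dimension at most $2^{512}$.

The $k$ systems of 512 equations are the coordinates of one matrix over $R$, whose $a$-th row has entries in $\Omega+\Omega P_a$. Its minors lie in $\Lambda'$. Choose a coordinate $j$ where this matrix has the largest rank, say $r$. Cramer's rule, applied to an $r\times r$ minor that is nonzero at $j$, gives vectors with entries in $\Lambda'$ that span the kernel at $j$. These vectors lie in the kernel at every coordinate, since all $(r+1)$-minors vanish.

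Pick $z_0\in Y^\circ$ with $\rho(z_0)=t_i$ for some $i$. At coordinate $j$, the solution $u(x,y)=x_j$, $v(x,y)=y_j$ has $u(z_0)\ne0$. So one of the Cramer vectors $(u,v)$ has $u(z_0)\ne0$. Both $u(z_0)$ and $v(z_0)$ lie in $\Lambda'$, and (4) gives $v(z_0)=t_iu(z_0)$.

Apply Lemma 4 to $\sum_{0\le h<\pi}\psi^h\Lambda'$. It gives $g/2<2^{512}C$, which is false for large $m$. ∎

For $B\subseteq\mathbb Z/m$, let $\Lambda_B$ be the span of the $2^{|B|}$ squarefree monomials in the $t_i$ with $i\in B$. It is $\psi^m$-stable. Call $B$ *free* if these monomials are linearly independent. Subsets of free sets are free. Put $\ell=\lfloor m/100\rfloor$.

**Lemma 6.**

(a) *Every set of at least $m/100$ indices contains a free 8-set.*

(b) *If $|B|=8$, every nonzero element of $\Lambda_B$ has at most $\ell$ zero coordinates.*

(c) *If $B$ is a free 4-set and $j\ne j'$, then the matrix with rows $(1,\theta_{ij},\theta_{ij'},\theta_{ij}\theta_{ij'})$, $i\in B$, is invertible.*

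*Proof.* (a) Let $B$ be free with $|B|\le7$. If $i\in B$, or if $B\cup\{i\}$ is not free, then some nonzero $x\in\Lambda_B$ has $t_ix\in\Lambda_B$. By (T1) we can take $x$ fixed by $\psi^m$, and hence a unit. Lemma 5 shows that fewer than $m/100$ indices are excluded. So we can build the set greedily.

(b) Call $Z\subseteq\mathbb Z/k$ *closed* if it is the common zero set of a subspace of $\Lambda_B$. Closed sets are stable under intersection and, using $\psi^m$, under translation. A strict chain of closed sets has at most 257 members.

Let $Z\ne\mathbb Z/k$ be closed with $|Z|\ge2$. By averaging, some $h\ne0$ satisfies
$$|Z\cap(Z+h)|\ge\frac{|Z|(|Z|-1)}{k-1}\ge\frac{|Z|^2}{2k}.$$
This intersection is a proper subset of $Z$, because $k$ is prime. If $|Z|\ge2k^{1-2^{-256}}$, we can take 256 such steps. Together with $\mathbb Z/k$, this gives a chain of 258 closed sets. Hence $|Z|<2k^{1-2^{-256}}$, which is at most $\ell$ for large $m$.

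(c) Both quadruples $(\theta_{ij})_{i\in B}$ and $(\theta_{ij'})_{i\in B}$ have distinct entries. So a linear relation among the columns would make them Möbius equivalent. The cross-ratio $\chi\in R$ of $(t_i)_{i\in B}$ would then satisfy $\chi_j=\chi_{j'}$. Since $\psi^m\chi=\chi$ and $k$ is prime, $\chi$ would be a constant in $\Omega$. Clearing denominators gives a nontrivial relation among squarefree monomials, contradicting freeness. ∎

## 5. A Frobenius-stable component

Let
$$X=\{w\in\mathbb A: Q_j(w)=0\text{ for all }j\}.$$
For $S\subset\mathbb Z/m$ of odd size, put
$$N_S=\Big\{w:\ \dim\langle w_i:i\in S\rangle\le\tfrac{|S|-1}{2}\Big\}.$$
This variety is irreducible, and $\varphi N_S=N_{S+1}$. It lies in $X$, because the rows of $M_j$ indexed by $S$ span at most $|S|-1$ dimensions.

Fix an odd integer $a$ with $0.92m\le a\le0.93m$.

**Proposition 7.** *Let $S\subset T$ with $|S|=a$ and $|T|=a+2$. Then $N_S\cap N_T\cap\mathbb A^\circ$ contains a point at which the $k$ differentials $dQ_j$ are linearly independent.*

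*Proof.* Put $r=\lceil k/9\rceil$. Since $k<m$, for large $m$ we have $(0.91m-1)/8\ge r$ and $(0.06m-3)/4\ge\ell$. Repeated use of Lemma 6(a) therefore gives disjoint unions
$$I=\{o\}\sqcup B_1\sqcup\dots\sqcup B_r\subseteq S,\qquad I'=\{o'\}\sqcup B'_1\sqcup\dots\sqcup B'_\ell\subseteq(\mathbb Z/m)\setminus T,$$
where the $B_b$ are free 8-sets and the $B'_b$ are free 4-sets.

The remaining indices form three sets of even size: $S\setminus I$, $T\setminus S$, and the complement of $T\cup I'$. Pair up the indices within each of them. Write
$$\Omega^g=E_1\oplus\dots\oplus E_r\oplus E'\oplus E'',\qquad \dim E_b=4,\quad\dim E'=2\ell+1.$$
The dimension of $E''$ equals the number of pairs. Assign to each pair its own basis vector of $E''$, and use it as $w_i$ for both indices. We next choose $w_i\in E'$ for $i\in I'$, and $w_i\in\bigoplus E_b$ for $i\in I$. Any such choice lies in $N_S\cap N_T$.

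*Step 1: the vectors on $I'$.* For each $j$, consider the $4\ell+1$ equations
$$u(w_i)+\theta_{ij}v(w_i)=0\qquad(i\in I')\tag{5}$$
in a pair $(u,v)$ of linear forms on $E'$. We claim that the $w_i$ can be chosen so that every $\ell$-set $Z\subseteq\mathbb Z/k$ has this property:

> For each $j\in Z$ the solutions of (5) form a line, spanned by $(u_j,v_j)$, and the $2\ell$ forms $u_j,v_j$ with $j\in Z$ are independent.

This is an open condition, so it suffices to satisfy it for one given $Z=\{j_1,\dots,j_\ell\}$. Take a basis $e_0,e_1,e_1',\dots,e_\ell,e'_\ell$ of $E'$. Put $w_{o'}=e_0$ and
$$w_i=e_b+\theta_{ij_b}e'_b+\frac{\theta_{ij_b}^3}{\theta_{ij_b}-\theta_{o'j_b}}\,e_0\qquad(i\in B'_b).$$

Let $j=j_b$. The equation at $o'$ says $u(e_0)=-\theta_{o'j}v(e_0)$. The four equations on $B'_b$ become
$$u(e_b)+\theta_{ij}\big(u(e_b')+v(e_b)\big)+\theta_{ij}^2\,v(e'_b)+\theta_{ij}^3\,v(e_0)=0.$$
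All four coefficients vanish, by Vandermonde. By Lemma 6(c), the equations on each other block $B'_c$ then force $u$ and $v$ to vanish on $e_c$ and $e_c'$. So, in the dual basis, the solution line is spanned by $(e_b'^*,-e_b^*)$. This proves the claim. Fix such vectors $w_i$.

*Step 2: the vectors on $I$.* Cover $\mathbb Z/k$ by sets $J_1,\dots,J_r$ of size at most 9. For $p\in E_b^{B_b}$, let $M_j^b(p)$ be the $8\times8$ matrix with rows $p_i\otimes(1,\theta_{ij})$. Laplace expansion gives
$$\big(\det M^b_j(p)\big)_j=\sum_{A\subset B_b,\ |A|=4}\pm\det(p_A)\det(p_{B_b\setminus A})\prod_{i\in A}t_i\ \in\Lambda_{B_b}.\tag{6}$$

By (T5), there is a union of two bases $p^b$ with $\det M_j^b(p^b)=0$ for all $j\in J_b$. Since $B_b$ is free, the element (6) is nonzero at $p^b$. By Lemma 6(b), its zero set $Z_b\supseteq J_b$ has at most $\ell$ elements.

Choose $c_b\in E_b$ such that, for every $j\in Z_b$,
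$$c_b\otimes(1,\theta_{oj})\ \text{ is not in the row space of }M^b_j(p^b).\tag{7}$$
Each $j$ excludes only a proper subspace of $E_b$. Otherwise the row space would contain both $p^b_i\otimes(1,\theta_{oj})$ and $p^b_i\otimes(1,\theta_{ij})$ for all $i\in B_b$. It would then be all of $E_b\otimes\Omega^2$, although the matrix is singular.

Choose $\tilde p^b$ with every $M_j^b(\tilde p^b)$ invertible, for example by using each vector of a basis twice. With $z$ an indeterminate, set
$$w_i=p_i^b+z\,\tilde p_i^b\quad(i\in B_b),\qquad w_o=\sum_bc_b .$$

*Step 3: independence.* Work over $\Omega(z)$. The matrix $M_j(w)$ is block diagonal. Its blocks are an $(8r+1)\times8r$ block on $I$, a $(4\ell+1)\times(4\ell+2)$ block on $I'$, and a $2\times2$ block for each pair. All have full rank. So $M_j(w)$ has corank one.

Its right kernel is spanned by $(u_j,v_j)$, extended by zero. Its left kernel is spanned by the vector $(y_{ij})_{i\in I}$ with $y_{oj}=-1$ and
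$$\sum_{i\in B_b}y_{ij}\,w_i\otimes(1,\theta_{ij})=c_b\otimes(1,\theta_{oj})\qquad(1\le b\le r).$$
If $j\notin Z_b$, the $y_{ij}$ with $i\in B_b$ are regular at $z=0$. If $j\in Z_b$, at least one of them has a pole there, by (7).

The adjugate of a corank-one matrix is a nonzero multiple of the outer product of its two kernel vectors. So $dQ_j$ is a nonzero multiple of
$$\sum_{i\in I}y_{ij}\,(u_j+\theta_{ij}v_j)(dw_i).$$
A linear dependence among the $dQ_j$ would thus give $\lambda_j\in\Omega(z)$ with
$$\sum_j\lambda_j\,y_{ij}\,(u_j+\theta_{ij}v_j)=0\qquad\text{for every }i\in I.\tag{8}$$
We may scale so that all $\lambda_j$ are regular at $0$ and $\lambda_{j_0}(0)\ne0$ for some $j_0$.

Choose $b$ with $j_0\in Z_b$, and $i\in B_b$ such that $y_{ij_0}$ has a pole. The terms of (8) with $j\notin Z_b$ are regular, so the sum over $j\in Z_b$ is regular too. By Step 1, the constant forms $u_j+\theta_{ij}v_j$ with $j\in Z_b$ are independent. Hence $\lambda_{j_0}y_{ij_0}$ is regular, a contradiction.

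So the $dQ_j$ are independent over $\Omega(z)$. For a general value of $z$ in $\Omega$, they remain independent and each $M_j$ still has corank one. The resulting point lies in $\mathbb A^\circ$, since outside $\mathbb A^\circ$ the corank is at least two. ∎

**Proof of Theorem A.** The point given by Proposition 7 is a smooth point of $X$, so it lies on exactly one irreducible component. Therefore $N_S$ and $N_T$ are each contained in exactly one component of $X$, and it is the same component for both.

Two $a$-sets that differ in one element lie in a common $(a+2)$-set. It follows that a single component $X_0$ contains every $N_S$ with $|S|=a$, and no other component contains any of them.

The map $\varphi$ permutes the components of $X$ and permutes the $N_S$. Hence $\varphi X_0=X_0$. Also $X_0$ meets $\mathbb A^\circ$. By (T2), $X_0$ contains a rational point. The determinant $D$ vanishes there, contradicting (1). ∎

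## 6. Proof of Theorem B

As in [GN], we use a random choice and an auxiliary field. The difference is that we randomize a skew polynomial whose degree is bounded independently of $m$. Quotients of skew polynomial rings were used to construct MRD codes in [She].

The dual of a linear MRD code of distance $d$ and length $n\geq m$ is a linear MRD code of distance $m-d+2$ ([Del]; see [GN, Section 2]). So it suffices to put $r=d-1$ and assume $n\ge2r^3m$.

In this section write $g=\gcd(m,r)$, $m=gt$, $r=gu$ and $E=\mathbb F_{q^t}$. Admissibility gives $n=st$ for an integer $s$. Put $N=r^2(g+1)$. Then $s\ge2r^3g\ge rN$.

Consider the skew polynomial rings $\mathcal A=E[T]\subseteq\mathcal B=L[T]$, with $Tc=\sigma(c)T$. Choose
$$P=\sum_{0\le l<N}P_lT^l\in\mathcal B^u$$
with independent uniform coefficients $P_l\in L^u$. For each $F$-independent tuple $w\in L^r$, define a map of right $\mathcal A$-modules
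$$A_w:\mathcal A^r\to\mathcal B^u,\qquad x\mapsto\sum_{a=1}^rw_aPx_a .$$
The coefficient spaces $E^r$ and $L^u$ both have $q^{tr}$ elements.

**Lemma 8.** *For some $P$, every $A_w$ is injective.*

*Proof.* Fix $w$. Let $K_l\subseteq E^r$ be the $E$-subspace of constant terms of solutions of $A_wx\equiv0\pmod{T^l}$. For $l\ge1$, let $I_l\subseteq L^u$ be the group of $T^{l-1}$-coefficients of those $A_wx$ that vanish modulo $T^{l-1}$. Put $I_0=0$. Both $K_l$ and $I_l$ depend only on $P_0,\dots,P_{l-1}$.

Let $n_l$ be the number of solutions of $A_wx\equiv0\pmod{T^l}$, counted modulo $T^l$. Taking constant terms gives $n_l=n_{l-1}|K_l|$. Taking the coefficient of $T^{l-1}$ in $A_wx$ gives $n_{l-1}q^{tr}=n_l|I_l|$. Hence $|I_l|=q^{tr}/|K_l|$, and this also holds for $l=0$.

Fix a nonzero $\xi\in E^r$. Condition on $P_0,\dots,P_{l-1}$, suppose that $\xi\in K_l$, and fix a witness $x$. Any other witness has the form $x+x'T$. So if $\xi\in K_{l+1}$, then the coefficient of $T^l$ in $A_wx$ lies in $I_l$. This coefficient equals $c_lP_l$ plus terms already determined, where
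$$c_l=\sum_aw_a\sigma^l(\xi_a).$$
When $c_l\ne0$, the conditional probability that $\xi\in K_{l+1}$ is therefore at most $1/|K_l|\le q^{-t}$.

Since $\sigma^{-l}(c_l)=\sum_a\sigma^{-l}(w_a)\xi_a$, Moore's criterion shows that $c_l$ cannot vanish for $r$ consecutive values of $l$. Thus
$$\Pr(\xi\in K_N)\le q^{-tN/r}=q^{-mr-tr}.$$
There are fewer than $q^{mr+tr}$ pairs $(w,\xi)$. So for some $P$ we have $K_N=0$ for every $w$. A nonzero kernel element, divided on the right by a suitable power of $T$, would give a nonzero element of $K_N$. Hence every $A_w$ is injective. ∎

Fix such a $P$. For every $l$, the map $A_w$ injects vectors of degree less than $l$ into vectors of degree less than $l+N-1$. So its cokernel $\Gamma_w$ satisfies
$$|\Gamma_w|\le q^{tr(N-1)}<q^{ts}.$$

Let $\mathfrak p\in F[X]$ be irreducible of degree $s\geq2$. The element $\mathfrak p(T^t)$ is central in $\mathcal A$, and
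$$\mathcal A/\mathfrak p(T^t)\mathcal A\cong M_t(\mathbb F_{q^s})$$
(see [She]). Let $U$ be the simple left module of this algebra. It has $F$-dimension $ts=n$.

Every nonzero right module over this matrix algebra has at least $q^{ts}$ elements. Hence $\Gamma_w/\Gamma_w\mathfrak p(T^t)=0$, and so $\Gamma_w\otimes_{\mathcal A}U=0$.

Put $V=\mathcal B^u\otimes_{\mathcal A}U$. As $\mathcal B^u$ is a free right $\mathcal A$-module of rank $r$, the space $V$ has $L$-dimension $k=rn/m$. Define the $F$-linear map $H:U\to V$ by $H(x)=P\otimes x$. By right exactness of the tensor product, the map
$$U^r\to V,\qquad(x_a)\mapsto\sum_aw_aH(x_a)$$
is onto for every independent $w$. It is then bijective, by counting.

In an $F$-basis of $U$ and an $L$-basis of $V$, the map $H$ is a $k\times n$ matrix satisfying the condition of Lemma 1. Its kernel in $L^n$ is the required MRD code. Taking $r=h+1$ gives the statement on scattered subspaces. ∎

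## 7. What remains open

The constant $m_0$ produced by the proof is enormous, and I have not tried to optimize it. Theorem A says nothing about small $q$. In particular, it does not decide whether $[10,5,5]_{q^8/q}$ codes exist, or whether the conjecture fails over $\mathbb F_2$.
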